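\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Multiplicative recurrence of Piatetski--Shapiro sets]{Multiplicative recurrence of almost all Piatetski--Shapiro sets}
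\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\{\lfloor n^c\rfloor:n\in\N\}$ is a set of multiplicative recurrence for almost every $c>1$, and for every $1<c<17/14$. The range known before, due to Leung, was $1<c<6/5$. The exceptional set of exponents does not depend on the action, and has Hausdorff dimension less than one in each bounded interval. Outside this set, we also determine the joint limit points of unimodular completely multiplicative functions along $\lfloor n^c\rfloor$.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of \textit{multiplicative Ramsey theory} is to decide which ratios must occur in every multiplicatively large set of integers. Its ergodic formulation goes back to Bergelson \cite{Ber}. Many sets of algebraic origin have since been treated by means of multiplicative functions, in work of Frantzikinakis--Host \cite{FH}, Donoso--Le--Moreira--Sun \cite{DLMS} and Frantzikinakis--Klurman--Moreira \cite{FKM}. This paper concerns the \textit{Piatetski--Shapiro sets}
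\[
 \mathcal P_c:=\{\lfloor n^c\rfloor:n\in\N\}\qquad(c>1).
\]

By an \textit{action} we mean a family $(T_m)_{m\in\N}$ of measure-preserving maps of a probability space $(\Omega,\mathcal B,\mu)$ with $T_1=\mathrm{id}$ and $T_{mn}=T_m\circ T_n$. For sets of integers, the usual definition of recurrence takes the following form.

\begin{definition}[Multiplicative recurrence]
A set $R\subseteq\N$ is \textit{multiplicatively recurrent} if, for every action and every $B\in\mathcal B$ with $\mu(B)>0$, some $m\in R\setminus\{1\}$ satisfies $\mu(B\cap T_m^{-1}B)>0$.
\end{definition}

Leung \cite{Leu} recently proved that $\mathcal P_c$ is multiplicatively recurrent for $1<c<6/5$. Countably many further exponents, including the rational ones, are trivial: if $n^c$ is an integer for some $n\geq2$, then $\mathcal P_c$ contains all powers of this integer and Poincar\'e's theorem applies. Our main result covers the whole half-line up to a null set.

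\begin{theorem}\label{thm:main}
The set $\mathcal P_c$ is multiplicatively recurrent for almost every $c>1$, and for every $1<c<17/14$.
\end{theorem}

We prove a stronger spectral statement. Let $\M$ be the compact group of completely multiplicative functions from $\N$ to the unit circle $\T$. For finitely supported $w:\N\to\CC$ and $f\in\M$, put $\widehat w(f):=\sum_mw(m)f(m)$.

\begin{definition}[Admissible exponent]
A sequence $(\nu_K)$ of finitely supported probability measures on $\N$ is \textit{ergodic} if $\widehat\nu_K(f)\to0$ for every $f\in\M\setminus\{1\}$. An exponent $c>1$ is \textit{admissible} if $\mathcal P_c$ supports an ergodic sequence such that
\begin{align}\label{eq:atoms}
 \lim_{K\to\infty}\max_m\,m^s\nu_K(m)=0\qquad(0\leq s<1/c).
\end{align}
\end{definition}

\begin{theorem}\label{thm:metric}
For every $C\geq2$, the set of exponents in $(1,C]$ that are not admissible has Hausdorff dimension at most $1-(10C)^{-3}$.
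\end{theorem}

Admissibility gives recurrence at the Khintchine threshold, along a set with the same exponent of convergence as $\mathcal P_c$. Given an action and $B\in\mathcal B$, write
\[
 \mathcal T(B;\varepsilon):=\{m\in\N:\mu(B\cap T_m^{-1}B)>\mu(B)^2-\varepsilon\}.
\]

\begin{corollary}\label{cor:khin}
Let $c$ be admissible. For every action, every $B\in\mathcal B$ and every $0<\varepsilon<\mu(B)^2$, we have
\[
 \sum_{m\in\mathcal P_c\cap\mathcal T(B;\varepsilon)}m^{-s}=\infty\qquad(0\leq s<1/c).
\]
\end{corollary}

It also determines the joint limit points of multiplicative functions. For one function and $c<6/5$, the next statement is in \cite[Section~6]{Leu}.

\begin{corollary}\label{cor:values}
Let $c$ be admissible, let $f_1,\ldots,f_r\in\M$, and put $F:=(f_1,\ldots,f_r)$. Then the set of limit points of $(F(\lfloor n^c\rfloor))_{n\in\N}$ is the closed subgroup $\overline{F(\N)}$ of $\T^r$.
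\end{corollary}

Metric results on $\mathcal P_c$ go back to the work of Leitmann--Wolke \cite{LW} and Deshouillers \cite{Des} on primes. More recently, Zhu--Zhang \cite{ZZ} evaluated its multiplicative energy for almost every $c<8/7$. The particular difficulty in Theorem~\ref{thm:metric} is that the action, or the function $f$, may be chosen after $c$. A second moment in $c$ controls only a small power of $X$ functions at scale $X$, which is far too few to form a net in $\M$. The bilinear method of \cite{Leu} is uniform in $f$, but it needs two factors larger than $X^{1-1/c}$, and these do not exist when $c>2$.

We therefore use several scales together. The functions that are biased on $\mathcal P_c$ at one scale can be approximated, on much larger primes, by the members of a short list. The second moment handles this list at all later scales. As a result, each $f$ is biased at no more than one of the scales, and averaging over them removes the bias.

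For small $c$ we obtain more, with no exceptions. Consider the F\o lner sets of \cite{FKM} and the set of $\delta$-smooth numbers,
\[
 \Phi_K:=\Big\{\prod_{p\leq K}p^{v_p}:K<v_p\leq2K\Big\},\qquad
 \mathcal S_\delta:=\{n\in\N:P^+(n)\leq n^\delta\}.
\]
The set $\mathcal S_\delta$ has natural density $\varrho(1/\delta)>0$, where $\varrho$ is the Dickman function. Leung calls $R\subseteq\N$ \textit{multiplicatively pseudorandom} if, whenever $K$ is large, $Q\in\Phi_K$ and $f\in\M$, the set $R\cap Q\N$ is infinite and the means of $f$ over $\{n\leq x:Qn\in R\}$ and $\{n\leq x:n\in R\}$ differ by $o(1)$ as $x\to\infty$.

\begin{theorem}\label{thm:range}
Let $1<c<17/14$, and let $\delta>0$ be sufficiently small in terms of $c$. Then $\mathcal P_c\cap\mathcal S_\delta$ is multiplicatively pseudorandom, and
\[
 |\mathcal P_c\cap\mathcal S_\delta\cap[1,x]|\sim\varrho(1/\delta)\,x^{1/c}.
\]
Moreover, $c$ is admissible, and each set $\mathcal P_c\cap\mathcal T(B;\varepsilon)$ in Corollary~\ref{cor:khin} has positive lower density relative to $\mathcal P_c$.
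\end{theorem}

Here $17/14=1.2142\ldots$. Even for the existence of infinitely many $\delta$-smooth elements of $\mathcal P_c$ for all $\delta>0$, the widest earlier range known to us is $1<c<24979/20803=1.2007\ldots$, due to Baker, Banks, Br\"udern, Shparlinski and Weingartner \cite[Theorem~6]{BBBSW}. See also Akbal \cite{Akb}. The new ingredient is a bilinear estimate that replaces the one of Heath-Brown \cite{HB83} used in \cite{Leu}. After the Cauchy--Schwarz inequality, two frequencies $h_1,h_2\leq H$ enter the phase through a single linear form $h_1\theta-h_2$. We apply van der Corput's method to this form as if it were one variable of length $H^2$.

We expect every $c>1$ to be admissible, but we have not proved this. Section~\ref{sec:limits} describes what remains open.

\medskip
\noindent\textit{Notation.}
We write $e(t):=\exp(2\pi it)$, and $\|t\|$ is the distance from $t$ to $\Z$. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1):=1$. The symbol $\E$ denotes an average over a finite set. Dirichlet convolution is denoted by $*$, with $w^{*0}:=1_{\{1\}}$. Thus $f\cdot(v*w)=(fv)*(fw)$ for $f\in\M$, and $\widehat{v*w}=\widehat v\,\widehat w$. Finally, $\varphi_K$ is the uniform probability measure on $\Phi_K$.

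\section{Proof of Theorem~\ref{thm:main} and the corollaries}

The sequence $(\varphi_K)$ is ergodic, because
\[
 \widehat\varphi_K(f)=\prod_{p\leq K}\E_{K<v\leq2K}f(p)^v
\]
and the factor at a prime with $f(p)\neq1$ tends to zero. Our ergodic sequences will inherit their cancellation from this one, as in the $Q$-trick of \cite{FKM}. They yield recurrence by a standard spectral argument in the manner of Kamae--Mend\`es France \cite{KMF}.

\begin{lemma}\label{lem:spectral}
Let $(\nu_K)$ be ergodic. For every action, every $B\in\mathcal B$ and every $0<\varepsilon<\mu(B)^2$, we have $\liminf_K\nu_K(\mathcal T(B;\varepsilon))\geq\varepsilon$.
\end{lemma}

\begin{proof}
Put $F:=1_B-\mu(B)$. The inner product $\langle F\circ T_a,F\circ T_b\rangle$ depends only on $a/b$, and is a positive definite function on $(\Q_{>0},\times)$. The dual of this group is $\M$, so Bochner's theorem gives a finite positive measure $\sigma$ on $\M$ with
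\[
 \mu(B\cap T_m^{-1}B)=\mu(B)^2+\int_\M f(m)\,d\sigma(f).
\]
By dominated convergence, the $\nu_K$-average of this quantity tends to $\mu(B)^2+\sigma(\{1\})$. The same average is at most $\mu(B)^2-\varepsilon+\nu_K(\mathcal T(B;\varepsilon))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:khin}]
If the series converged, then \eqref{eq:atoms} would give $\nu_K(\mathcal T(B;\varepsilon))\to0$, contrary to Lemma~\ref{lem:spectral}.
\end{proof}

In particular, $\mathcal P_c$ is multiplicatively recurrent when $c$ is admissible. Theorem~\ref{thm:main} therefore follows from Theorems~\ref{thm:metric} and~\ref{thm:range}.

\begin{proof}[Proof of Corollary~\ref{cor:values}]
The set $G:=\overline{F(\N)}$ is a closed subsemigroup of $\T^r$, and hence a subgroup. If $\chi$ is a non-trivial character of $G$, then $\chi\circ F\in\M\setminus\{1\}$. The images of the measures $\nu_K$ under $F$ thus converge weakly to Haar measure on $G$. By \eqref{eq:atoms}, the $\nu_K$-mass of any finite set tends to zero. Each non-empty open subset of $G$ therefore contains $F(m)$ for infinitely many $m\in\mathcal P_c$.
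\end{proof}

\section{Proof of Theorem~\ref{thm:metric}}

For $n\geq2$, put $\ell(n):=\log\log(n+1)-\log\log n\asymp1/(n\log n)$. For $c\geq1$, define the weight
\[
 \Lambda_c(m):=\begin{cases}
 \ell(n)/\ell(m)&\text{if $m=\lfloor n^c\rfloor$ with $n\geq2$,}\\
 0&\text{otherwise,}
 \end{cases}
\]
which satisfies $\Lambda_c(m)\ll_cm^{1-1/c}$. We compare it with the constant weight through the linear functional
\[
 \D_c(w):=\sum_mw(m)(\Lambda_c(m)-1).
\]
We need two facts about the dependence on $c$.

\begin{lemma}\label{lem:cells}
For every integer $X\geq2$, the half-line $[1,\infty)$ can be partitioned into at most $X^2$ intervals, on each of which the restriction of $\Lambda_c$ to $[1,X]$ is independent of $c$.
\end{lemma}

\begin{proof}
The restriction is determined by the truth values of the inequalities $c\geq\log m/\log n$ with $2\leq n\leq X$ and $2\leq m\leq X+1$.
\end{proof}

\begin{lemma}\label{lem:variance}
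Let $C\geq2$ and $\eta:=1/(100C^3)$. If $X$ is a sufficiently large integer and $w:\N\to\CC$ is supported on $[X,X^2]$, then
\[
 \int_1^C|\D_c(w)|^2\,dc\ll_CX^{-\eta}\sum_mm|w(m)|^2.
\]
\end{lemma}

The main step is the following proposition. It says that few test functions, fixed independently of $c$, are enough to control all of $\M$.

\begin{proposition}\label{prop:tests}
Let $K\geq2$ and $0<\rho<1$. There exist integers $X_1<\cdots<X_K$ with $X_1$ arbitrarily large, families $\mathcal W_1,\ldots,\mathcal W_K$ of functions $\N\to\CC$, and a probability measure $\omega$ on $\N\cap[X_1,X_K^2]$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item We have $|\mathcal W_j|\leq X_j^\rho$. Each $w\in\mathcal W_j$ is supported on $[X_j,X_j^2]$ and satisfies $\sum_mm|w(m)|^2\leq X_j^\rho$.
\item We have $\omega(m)\leq m^{\rho-1}$ for all $m$, and $|\widehat\omega(f)|\leq|\widehat\varphi_K(f)|$ for all $f\in\M$.
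\item If $c\geq1$ satisfies
\begin{align}\label{eq:pass}
 |\D_c(w)|\leq X_j^{-\rho}\qquad(1\leq j\leq K,\ w\in\mathcal W_j),
\end{align}
then $|\D_c(f\omega)|\leq4/K$ for every $f\in\M$.
\end{enumerate}
\end{proposition}

Let us see how Theorem~\ref{thm:metric} follows. Take $\eta$ as in Lemma~\ref{lem:variance}, and put $s_0:=1-\eta/10=1-(10C)^{-3}$. For each $K\geq5$, apply the proposition with $\rho:=\min\{\eta/8,1/K\}$. By (i), Lemma~\ref{lem:variance} and Chebyshev's inequality, the set of $c\in[1,C]$ for which \eqref{eq:pass} fails at a given $j$ has measure
\[
 \ll_CX_j^{4\rho-\eta}\leq X_j^{-\eta/2}.
\]
By Lemma~\ref{lem:cells}, this set is a disjoint union of at most $X_j^4$ intervals $I$. H\"older's inequality gives
\[
 \sum_I|I|^{s_0}\ll_CX_j^{4(1-s_0)-\eta s_0/2}\leq X_j^{-\eta/20}.
\]
Choose $X_1\geq K$ so large that these sums, over all $j\leq K$, total at most $2^{-K}$. Then the set of $c\in[1,C]$ for which \eqref{eq:pass} fails for infinitely many $K$ has $s_0$-dimensional Hausdorff measure zero.

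Let $c\in(1,C]$ lie outside this set, and let $K$ be large. By (iii) with $f=1$, the measure $\omega\Lambda_c$ has mass at least $1-4/K$. Normalize it to a probability measure $\nu_K$ on $\mathcal P_c$. Then (ii) and (iii) give
\[
 |\widehat\nu_K(f)|\leq\frac{|\widehat\varphi_K(f)|+4/K}{1-4/K},
\]
so $(\nu_K)$ is ergodic. Also $\nu_K(m)\ll_cm^{1/K-1/c}$, and $\nu_K(m)=0$ for $m<K$. This gives \eqref{eq:atoms}, and $c$ is admissible.

It remains to prove Lemma~\ref{lem:variance} and the proposition. For the lemma we use Heath-Brown's derivative test \cite[Theorem~1]{HB17}. It states that if $k\geq3$ and a real function $g\in C^k$ satisfies $|g^{(k)}|\asymp\lambda$ on $(0,M)$, then
\begin{align}\label{eq:HB}
 \sum_{n\leq M}e(g(n))\ll_{k,\varepsilon}M^{1+\varepsilon}
 \Big(\lambda^{\frac1{k(k-1)}}+M^{-\frac1{k(k-1)}}
 +M^{-\frac2{k(k-1)}}\lambda^{-\frac2{k^2(k-1)}}\Big).
\end{align}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
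Implied constants may depend on $C$. In the variable $\log\log n$, raising $n$ to the power $c$ is a translation, so $\D_c(w)$ can be written as a convolution. Let $G:\R\to\CC$ equal $w(m)/\ell(m)$ on $[\log\log m,\log\log(m+1))$ for $X\leq m\leq X^2$, and vanish elsewhere. Then
\begin{align}\label{eq:Gnorm}
 \int_\R G=\sum_mw(m),\qquad
 \|G\|_2^2=\sum_m\frac{|w(m)|^2}{\ell(m)}\ll\log X\sum_mm|w(m)|^2.
\end{align}
Let $\beta_n$ be the point mass $\ell(n)$ at $\log\log n$ minus Lebesgue measure on the interval $[\log\log n,\log\log(n+1))$. Let $\beta$ be the sum of the $\beta_n$ over $\lfloor X^{1/C}\rfloor\leq n\leq X^2$. This signed measure has total variation $O(1)$, and
\[
 \D_c(w)=\int_\R G(\log c+v)\,d\beta(v)\qquad(1\leq c\leq C).
\]
With hats denoting Fourier transforms on $\R$ in this proof, Plancherel's theorem gives
\begin{align}\label{eq:planch}
 \int_1^C|\D_c(w)|^2\,dc\leq C\int_\R|\widehat G(t)|^2|\widehat\beta(t)|^2\,dt.
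\end{align}
By the Cauchy--Schwarz inequality,
\[
 |\widehat G(t)|\leq\frac1{|t|}\sum_m\frac{|w(m)|}{\ell(m)}
 \ll\frac{X^2(\log X)^{1/2}}{|t|}\|G\|_2.
\]
The range $|t|>X^5$ thus contributes $O(X^{-1}\log X\,\|G\|_2^2)$ to \eqref{eq:planch}.

Now let $|t|\leq X^5$, and split the range of $n$ into dyadic blocks $M\leq n<M'\leq2M$. If $|t|\leq M^{1/2}$, then a block contributes $\ll|t|\sum_n\ell(n)^2\ll M^{-1/2}$ to $\widehat\beta(t)$. Otherwise $|t|=M^\tau$ with $1/2<\tau\leq6C$, and the Lebesgue part of the block contributes $O(1/|t|)$. For the discrete part, put $k:=\lceil\tau\rceil+2$, so that $3\leq k\leq8C$ and $\tau/k\geq1/6$. We have
\[
 \Big|\frac{d^k}{dx^k}\,t\log\log x\Big|\asymp\frac{M^{\tau-k}}{\log M}\qquad(M\leq x\leq2M).
\]
By \eqref{eq:HB}, the sum of $e(-t\log\log n)$ over any subinterval of $[M,2M]$ is $O(M^{1-1/(3k^2)})$. Since $\ell(n)$ decreases and is $O(1/M)$, partial summation bounds the discrete part by $O(M^{-1/(3k^2)})$. Summing over the blocks, we find that
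\[
 \widehat\beta(t)\ll X^{-1/(192C^3)}\qquad(|t|\leq X^5).
\]
The lemma now follows from \eqref{eq:Gnorm} and \eqref{eq:planch}.
\end{proof}

The proof of the proposition has two parts. The first predicts a biased function from its values on a small set of primes, an idea familiar from the theory of locally decodable codes \cite{KT}. The second corrects the errors of this prediction by a truncated binomial expansion, in the spirit of Brun's pure sieve.

\begin{proof}[Proof of Proposition~\ref{prop:tests}]
Put $u:=\lceil3/\rho\rceil$ and $\theta:=4^{-u}$, and fix $r\in\N$ with
\begin{align}\label{eq:r}
 (1-\theta^2/2)^r\leq\frac1{72K^2}.
\end{align}
Let $k_1$ be a large multiple of $u$. All asymptotic notation in this proof refers to $k_1\to\infty$ with $K$ and $\rho$ fixed. For $1\leq j\leq K$, define successively
\[
 z_j:=k_j^u,\qquad X_j:=z_j^{k_j},\qquad k_{j+1}:=z_j^2.
\]
Each $k_j$ is a multiple of $u$, and $e^{k_j}=X_j^{o(1)}$. Let $\pi_j$ be the uniform probability measure on the primes in $(z_j,2z_j]$, and set
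\[
 \alpha:=\varphi_K*\pi_1^{*r}*\cdots*\pi_K^{*r},\qquad
 \omega_j:=\alpha*\pi_j^{*k_j},\qquad
 \omega:=\frac1K\sum_{j\leq K}\omega_j.
\]
The factor $\alpha$ involves the primes of all $K$ scales. Even so, every element of its support is at most $k_1^{O(1)}=X_1^{o(1)}$. Hence $\omega_j$ is supported on $[X_j,X_j^{1+o(1)}]$. Clearly $|\widehat\omega|\leq|\widehat\varphi_K|$.

\medskip
\noindent\textit{Step 1: a short list for the biased functions.}
Call $c\geq1$ \textit{$j$-regular} if
\[
 \sum_b\pi_j^{*k_j}(b)\Lambda_c(ab)\leq2\qquad(a\in\supp\alpha).
\]
Let $\mathcal F_j$ be the set of $f\in\M$ such that $|\D_c(f\omega_j)|>1/K$ for at least one $j$-regular $c$. We claim that there is a set $\mathcal G_j\subseteq\M$ with $|\mathcal G_j|\leq\exp(z_j^2)$ such that, for every $f\in\mathcal F_j$, some $g\in\mathcal G_j$ satisfies
\begin{align}\label{eq:close}
 |\widehat\pi_i(f\overline g)|\geq1-\theta^2/2\qquad(1\leq i\leq K).
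\end{align}

For each $f\in\mathcal F_j$, choose such an exponent $c$. For primes $p\in(z_j,2z_j]$, let $f^*(p)$ be a $z_j$-th root of unity nearest to $f(p)$, and extend $f^*$ completely multiplicatively to the products of these primes. The \textit{type} of $f$ is the pair formed by $f^*$ and the restriction of $\Lambda_c$ to $[1,X_j^2]$. By Lemma~\ref{lem:cells}, there are at most $X_j^4z_j^{z_j}$ types. The function
\[
 F(a):=\sum_b\pi_j^{*k_j}(b)f^*(b)(\Lambda_c(ab)-1)\qquad(a\in\supp\alpha)
\]
depends only on the type, and $|F|\leq3$ by regularity. On the support of $\pi_j^{*k_j}$ we have $|f-f^*|\leq4k_j/z_j$. Using regularity again, we obtain
\[
 \Big|\sum_a\alpha(a)f(a)F(a)\Big|\geq|\D_c(f\omega_j)|-\frac{12k_j}{z_j}\geq\frac1{2K}.
\]

Suppose that $f_1,\ldots,f_n\in\mathcal F_j$ have the same type, and that $|\widehat\alpha(f_l\overline{f_{l'}})|\leq1/(72K^2)$ for $l\neq l'$. For suitable $\zeta_l\in\T$, the Cauchy--Schwarz inequality gives
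\[
 \frac n{2K}\leq\sum_a\alpha(a)F(a)\sum_{l\leq n}\zeta_lf_l(a)
 \leq3\Big(n+\frac{n^2}{72K^2}\Big)^{1/2},
\]
whence $n\leq72K^2$. Choose a maximal family of this kind for each type, and let $\mathcal G_j$ be their union. Then
\[
 |\mathcal G_j|\leq72K^2z_j^{4k_j+z_j}\leq\exp(z_j^2).
\]
By maximality, each $f\in\mathcal F_j$ has $|\widehat\alpha(f\overline g)|>1/(72K^2)$ for some $g\in\mathcal G_j$. Since $|\widehat\alpha|\leq|\widehat\pi_i|^r$ for every $i$, the claim follows from \eqref{eq:r}.

\medskip
\noindent\textit{Step 2: the test functions.}
Let $\mathcal W_j$ consist of the functions
\begin{align}\label{eq:test}
 w=1_{\{ad\}}*(g\pi_j)^{*(k_j-i)},
\end{align}
where
\[
 a\in\supp\alpha,\qquad0\leq i\leq k_j/u,\qquad d\in\supp\pi_j^{*i},\qquad
 g\in\{1\}\cup\bigcup_{j'<j}\mathcal G_{j'}.
\]
There are at most $Ke^{k_j}$ choices of $g$, and $d\leq(2z_j)^{k_j/u}$. Thus $|\mathcal W_j|\leq X_j^{1/u+o(1)}$. Each $w$ is supported on $[X_j,X_j^{1+o(1)}]$ and has $\sum_m|w(m)|\leq1$. The interval $(z_j,2z_j]$ contains $z_j^{1-o(1)}$ primes, so unique factorization gives
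\[
 \max_m|w(m)|\leq k_j!\,z_j^{-(1-o(1))(k_j-i)}\leq X_j^{-1+2/u+o(1)}.
\]
As $2/u<\rho$, this proves (i). It also completes the proof of (ii), because $\omega_j$ is an average of functions \eqref{eq:test} with $i=0$ and $g=1$.

\medskip
\noindent\textit{Step 3: each function is biased at most once.}
Suppose that $c$ satisfies \eqref{eq:pass}. The functions \eqref{eq:test} with $g=1$ are probability measures, and so they satisfy
\begin{align}\label{eq:major}
 \sum_mw(m)(\Lambda_c(m)+1)\leq3.
\end{align}
In particular, $c$ is $j$-regular for every $j$, and $|\D_c(f\omega_j)|\leq3$ for every $f\in\M$.

Fix $f\in\M$, and suppose that $|\D_c(f\omega_{j'})|>1/K$ for some $j'$. We show that $|\D_c(f\omega_j)|\leq1/K$ whenever $j'<j\leq K$. Since $f\in\mathcal F_{j'}$, there is $g\in\mathcal G_{j'}$ satisfying \eqref{eq:close}. For a suitable $\zeta\in\T$, we then have
\[
 \sum_p\pi_j(p)|f(p)-\zeta g(p)|^2=2-2|\widehat\pi_j(f\overline g)|\leq\theta^2.
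\]
Hence $v:=(f-\zeta g)\pi_j$ satisfies $\sum_p|v(p)|\leq\theta$ and $|v|\leq2\pi_j$. Write $k:=k_j$ and $t:=k/u$. Substituting $f\pi_j=v+\zeta g\pi_j$ gives
\[
 f\omega_j=\sum_{i=0}^k\binom ki\zeta^{k-i}W_i,\qquad
 W_i:=(f\alpha)*v^{*i}*(g\pi_j)^{*(k-i)}.
\]

If $i\leq t$, then $W_i$ is a linear combination of functions \eqref{eq:test}, and the absolute values of the coefficients sum to at most $1$. Hence $|\D_c(W_i)|\leq X_j^{-\rho}$. If $i>t$, then we have the pointwise bound
\[
 |W_i|\leq2^i\,\alpha*|v|^{*t}*\pi_j^{*(k-t)}.
\]
The convolution on the right is a non-negative combination of functions \eqref{eq:test} with $g=1$, with coefficients summing to at most $\theta^t=4^{-k}$. By \eqref{eq:major}, it follows that $|\D_c(W_i)|\leq3\cdot2^i4^{-k}$. Altogether,
\[
 |\D_c(f\omega_j)|\leq2^kX_j^{-\rho}+3(3/4)^k\leq\frac1K.
\]

Thus at most one of the numbers $|\D_c(f\omega_j)|$ exceeds $1/K$, and none exceeds $3$. Their average is at most $4/K$, which proves (iii).
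\end{proof}

\section{Proof of Theorem~\ref{thm:range}}

Throughout this section, we fix $1<c<17/14$ and put $\gamma:=1/c$. Implied constants may depend on $c$. The theorem rests on the following extension of \cite[Proposition~3.1]{Leu}.

\begin{proposition}\label{prop:mean}
There exists $\delta_0=\delta_0(c)>0$ such that, for fixed $0<\delta\leq\delta_0$ and $Q\in\N$, we have
\[
 \sum_{\substack{n\leq x\\Qn\in\mathcal P_c\cap\mathcal S_\delta}}f(n)
 =\gamma Q^{\gamma-1}\sum_{\substack{n\leq x\\n\in\mathcal S_\delta}}f(n)n^{\gamma-1}+o(x^\gamma)
\]
as $x\to\infty$, uniformly in $f\in\M$.
\end{proposition}

Assume this for the moment, and put $R:=\mathcal P_c\cap\mathcal S_\delta$. The case $f=1$ and partial summation give
\[
 |\{n\leq x:Qn\in R\}|\sim\varrho(1/\delta)Q^{\gamma-1}x^\gamma.
\]
Dividing by this count, we see that the mean of $f$ over $\{n\leq x:Qn\in R\}$ is independent of $Q$, up to an error that tends to zero uniformly in $f$. This proves the first two assertions of Theorem~\ref{thm:range}.

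Let $\nu_{K,x}$ be the average over $Q\in\Phi_K$ of the uniform probability measures on the sets $\{Qn\in R:n\leq x\}$. It is supported on $\mathcal P_c\cap[1,x\max\Phi_K]$, and its atoms are $O_{K,\delta}(x^{-\gamma})$. Once $x$ is large in terms of $K\geq2$, we have
\[
 |\widehat\nu_{K,x}(f)|\leq|\widehat\varphi_K(f)|+\frac1K\quad(f\in\M),\qquad
 \max_m\,m^{\gamma-1/K}\nu_{K,x}(m)\leq\frac1K.
\]
Any sufficiently large choice of $x=x_K$ therefore gives an ergodic sequence satisfying \eqref{eq:atoms}, so $c$ is admissible. If $\mathcal P_c\cap\mathcal T(B;\varepsilon)$ had relative lower density zero, we could also arrange that $\nu_{K,x_K}(\mathcal T(B;\varepsilon))\leq1/K$. This contradicts Lemma~\ref{lem:spectral}, and the theorem follows.

We prepare for the proposition with three lemmas. The first is a fourth derivative test for sums over the values of a linear form. For $\theta\in\R$ and an integer $H\geq4$, put
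\[
 D(\theta):=|\{q\in\Z:|q|\leq H,\ \|q\theta\|\leq1/H\}|.
\]

\begin{lemma}\label{lem:fourth}
Let $I,J$ be intervals of length at most $2H$, and let $\theta,\xi\in\R$. Suppose that $g\in C^4(\overline I)$ is real and that $\lambda\leq|g^{(4)}|\leq C_0\lambda$, where $\lambda\geq H^{1/2}$. Then
\[
 \sum_{\substack{(h,k)\in\Z^2\\h\in J,\ h\theta-k\in I}}e\big(g(h\theta-k)+\xi h\big)
 \ll_{C_0}D(\theta)^{1/2}H^2(\log H)^{1/4}\Big(\Big(\frac\lambda{H^4}\Big)^{1/14}+\lambda^{-1/8}\Big).
\]
\end{lemma}

\begin{proof}
Write $D:=D(\theta)$ and denote the sum by $S$. For $j\geq2$ and any $\lambda>0$, let $\tau_j(\lambda)$ be the supremum of $|S|/H^2$ over all such $I,J,\xi$ and all real $g\in C^j(\overline I)$ with $\lambda\leq|g^{(j)}|\leq C_0\lambda$. We first show that
\begin{align}\label{eq:B}
 \tau_2(\lambda)\ll\frac{D\log H}H(\lambda^{1/2}+\lambda^{-1/2}).
\end{align}
For fixed $h$, the truncated Poisson formula \cite[Lemma~4.7]{Tit} gives
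\[
 \sum_{k:\,h\theta-k\in I}e(g(h\theta-k))
 =\sum_ne(nh\theta)\int_Ie(g(y)-ny)\,dy+O(\log(2+H\lambda)),
\]
where $n$ runs over the $O(1+H\lambda)$ consecutive integers at distance less than $1/2$ from $g'(I)$. The integrals are independent of $h$, and are $O(\lambda^{-1/2})$ by \cite[Lemma~4.4]{Tit}. Summing over $h$, we get
\[
 S\ll\lambda^{-1/2}\sum_n\min\{H,\|n\theta+\xi\|^{-1}\}+H\log(2+H\lambda).
\]
Among $H$ consecutive values of $n$, at most $D$ place $n\theta+\xi$ in a given arc of length $1/H$. Each of the $O(1+\lambda)$ blocks of $H$ values thus contributes $O(DH\log H)$ to the last sum, and \eqref{eq:B} follows.

We next show that, for every integer $1\leq E\leq H$,
\begin{align}\label{eq:A}
 \tau_{j+1}(\lambda)^2\ll\frac DE+\sup_{1/H<\kappa\leq2E/H}\tau_j(\kappa\lambda).
\end{align}
Put $L(h,k):=h\theta-k$. By the pigeonhole principle, there is a set $V$ of $E$ vectors $(q,\lfloor q\theta\rfloor)$ with $1\leq q\leq H$ such that $L(V)$ lies in an interval of length $2E/H$. Let $s(\mathbf x)$ be the summand of $S$, extended by zero to $\Z^2$. We have $ES=\sum_{\mathbf x}\sum_{\mathbf v\in V}s(\mathbf x+\mathbf v)$, and only $O(H^2)$ points $\mathbf x$ contribute. The Cauchy--Schwarz inequality gives
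\[
 E^2|S|^2\ll H^2\sum_{\mathbf v,\mathbf v'\in V}
 \Big|\sum_{\mathbf x}s(\mathbf x+\mathbf v-\mathbf v')\overline{s(\mathbf x)}\Big|.
\]
Put $\kappa:=L(\mathbf v-\mathbf v')$. At most $DE$ pairs have $|\kappa|\leq1/H$, and for these we bound the inner sum by $O(H^2)$. For the other pairs, the inner sum is a unimodular multiple of a sum of the original shape, with shorter intervals and with phase $g(y+\kappa)-g(y)$. The $j$-th derivative of this phase has modulus between $|\kappa|\lambda$ and $C_0|\kappa|\lambda$. This proves \eqref{eq:A}.

The lemma is trivial if $\lambda>H^4$. Otherwise put $E:=\lfloor(H^4/\lambda)^{1/7}\rfloor$, so that $1\leq E^2\leq H$. Apply \eqref{eq:A} with $E$ and then with $E^2$, and use \eqref{eq:B} for arguments between $\lambda/H^2$ and $4E^3\lambda/H^2$. This yields
\[
 \tau_4(\lambda)^4\ll D^2\log H\,\big(E^{-2}+E^{3/2}\lambda^{1/2}H^{-2}+\lambda^{-1/2}\big).
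\]
The second term is at most the first, and the lemma follows.
\end{proof}

The factor $D(\theta)$ is controlled on average by a classical spacing bound, see \cite[pp.~256--257]{HB83} and \cite[Lemma~1]{FI}. We recall its short proof.

\begin{lemma}\label{lem:spacing}
Let $A\geq H$ and $0<\Delta\leq1/4$. The number of triples $(a_1,a_2,h)$ with $A<a_1,a_2\leq2A$, $1\leq h\leq H$ and $\|h(a_1/a_2)^\gamma\|\leq\Delta$ is $O(AH(\log A)^2+\Delta A^2H)$.
\end{lemma}

\begin{proof}
Restrict to $M\leq h<2M$, and let $h'\asymp M$ be the integer nearest to $h(a_1/a_2)^\gamma$. Fix $d=\gcd(a_1,a_2)$ and $d'=\gcd(h,h')$. Each of the $O(M^2/d'^2)$ pairs $(h,h')$ confines $a_1/a_2$ to an interval of length $O(\Delta/M)$, and these fractions are $\gg d^2/A^2$ apart. The same argument applies with the two pairs exchanged. The number of triples is therefore
\[
 \ll\min\Big\{\frac{M^2}{d'^2},\frac{A^2}{d^2}\Big\}+\frac{\Delta A^2M}{(dd')^2}
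 \leq\frac{AM}{dd'}+\frac{\Delta A^2M}{(dd')^2}.
\]
Now sum over $d,d'\leq2A$ and over the powers of two $M\leq H$.
\end{proof}

These two lemmas give the required bilinear estimate.

\begin{lemma}\label{lem:typeii}
There exists $\eta=\eta(c)\in(0,1/100)$ with the following property. Let $X$ be large, put $H:=\lceil X^{1-\gamma+\eta}\rceil$, and let $X^{1-\gamma+4\eta}\leq A\leq X^{1-\gamma+5\eta}$. For all intervals $\mathcal I_a\subseteq(X,2X]$, all coefficients $|\alpha_a|,|\beta_b|\leq1$ and all $\xi\in\R$, we have
\[
 \sum_{A<a\leq2A}\ \sum_{b:\,ab\in\mathcal I_a}\alpha_a\beta_b\sum_{1\leq h\leq H}e\big(h((ab)^\gamma+\xi)\big)\ll X^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Denote the sum by $S$, and put $B:=X/A$ and $N:=X^\gamma$. Since $\gamma>4/5$, we have $N\geq H^4$ if $\eta$ is small. The Cauchy--Schwarz inequality in $b$ gives
\begin{align}\label{eq:CS}
 |S|^2\ll B\sum_{a_1,a_2}\Big|\sum_{1\leq h_1,h_2\leq H}e((h_1-h_2)\xi)\sum_{b\in\mathcal J}e\big(y(a_2b)^\gamma\big)\Big|,
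\end{align}
where
\[
 \theta:=(a_1/a_2)^\gamma,\qquad y:=h_1\theta-h_2,\qquad
 \mathcal J:=a_1^{-1}\mathcal I_{a_1}\cap a_2^{-1}\mathcal I_{a_2}\subseteq(X/a_2,2X/a_2].
\]
By Lemma~\ref{lem:spacing}, the terms with $|y|\leq1/A$ contribute $O(B^2AH(\log X)^2)$ to \eqref{eq:CS}. We treat the terms with $y>1/A$. Those with $y<-1/A$ are handled in the same way after conjugating the sum over $b$.

Fix $a_1,a_2$. For $l\in\N$, the stationary point of $y(a_2x)^\gamma-lx$ is
\[
 x_l(y):=(\gamma ya_2^\gamma/l)^{1/(1-\gamma)}.
\]
Van der Corput's $B$-process \cite[Lemma~3.6]{GK} gives
\begin{align*}
 \sum_{b\in\mathcal J}e\big(y(a_2b)^\gamma\big)
 ={}&\sum_{l:\,x_l(y)\in\mathcal J}\Big(\frac{x_l(y)}{(1-\gamma)l}\Big)^{1/2}e\Big((c-1)lx_l(y)-\frac18\Big)\\
 &+O\big(\log X+B(yN)^{-1/2}\big).
\end{align*}
For fixed $h_1$, the values of $y$ are spaced one apart and lie in $(1/A,2H]$. Summed over $h_1$ and $h_2$, the error terms are therefore
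\begin{align}\label{eq:Berror}
 \ll H^2\log X+BH(A/N)^{1/2}.
\end{align}

In the main term, restrict to a dyadic range $Y<y\leq2Y$ with $1/A\leq Y\leq2H$, and bring the sum over $l$ outside. Only positive integers $l\asymp YN/B$ occur. For each of them, $y$ runs over an interval $I\subseteq(Y,2Y]$ on which the amplitude is monotonic and $O(B(YN)^{-1/2})$. The phase $g(y):=(c-1)lx_l(y)$ is a constant multiple of $y^{1/(1-\gamma)}$, and has size $\asymp YN$ on $I$. Since $1/(1-\gamma)>5$, we have
\[
 |g^{(4)}(y)|\asymp N/Y^3\gg H\qquad(y\in I).
\]
Remove the amplitude by partial summation in $y$. Then remove the restriction on $h_2$ by writing
\[
 1_{[1,H]}(h_2)=\int_0^1e(h_2\xi')\sum_{1\leq h\leq H}e(-h\xi')\,d\xi',
\]
which costs a factor $O(\log H)$. As $h_2=h_1\theta-y$, the additional phases are linear in $h_1$ and $y$, and do not affect $g^{(4)}$. Lemma~\ref{lem:fourth} now applies. After summing over $l$, the dyadic range contributes
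\begin{align*}
 &\ll(YN)^{1/2}D(\theta)H^2(\log X)^2\Big(\Big(\frac N{Y^3H^4}\Big)^{1/14}+\Big(\frac{Y^3}N\Big)^{1/8}\Big)\\
 &\ll D(\theta)(\log X)^2\big(H^2N^{4/7}+H^{23/8}N^{3/8}\big),
\end{align*}
because both terms increase with $Y$. This bound absorbs the first term of \eqref{eq:Berror}.

Lemma~\ref{lem:spacing} with $\Delta=1/H$ gives $\sum_{a_1,a_2}D(\theta)\ll A^2(\log X)^2$. Returning to \eqref{eq:CS}, we obtain
\begin{align}\label{eq:final}
 \frac{|S|^2}{X^2(\log X)^5}\ll\frac HA+H\Big(\frac AN\Big)^{1/2}+\frac{AH^2N^{4/7}}X+\frac{AH^{23/8}N^{3/8}}X.
\end{align}
The first term is $O(X^{-3\eta})$. Up to $O(\eta)$, the exponents of $X$ in the other three terms are
\[
 \frac{3-4\gamma}2,\qquad\frac{14-17\gamma}7,\qquad\frac{23-28\gamma}8.
\]
These are negative, since $\gamma>14/17>23/28$. The lemma follows on taking $\eta$ small enough.
\end{proof}

To apply this estimate, we factor smooth integers as in \cite[Section~3]{Leu}. We detect $\mathcal P_c$ by smooth cutoffs, so that no absolute values are placed inside the sum over $h$.

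\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Take $\eta$ and $H$ from Lemma~\ref{lem:typeii}, and put $\delta_0:=\eta/2$. Let $F(m):=f(m/Q)$ if $Q\mid m$ and $m\in\mathcal S_\delta$, and let $F(m):=0$ otherwise. We claim that, for large $X$, every interval $\mathcal I\subseteq(X,2X]$ and every $\xi\in\R$,
\begin{align}\label{eq:smoothsum}
 \sum_{m\in\mathcal I}F(m)\sum_{1\leq|h|\leq H}e\big(h(m^\gamma+\xi)\big)\ll X^{1-\eta/3}.
\end{align}
By conjugation, it is enough to consider $h>0$. Put $U:=X^{1-\gamma+4\eta}$, so that $U<X/Q$. Given $m\in\mathcal I$ with $F(m)\neq0$, multiply the prime factors of $m/Q$ in non-increasing order until the product $a$ first exceeds $U$, and put $p:=P^-(a)$. This gives the unique factorization $m=aQn$ with $U<a\leq Up$ and $P^+(n)\leq p$. Here $p\leq(2X)^\delta\leq X^\eta$ and $P^+(m)=P^+(Qa)$. For fixed $p$, we thus obtain a bilinear sum with
\[
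 \alpha_a:=f(a)1_{\{U<a\leq Up,\ P^-(a)=p\}},\qquad
 \beta_{Qn}:=f(n)1_{\{P^+(n)\leq p\}},
\]
with $\beta_b:=0$ for $Q\nmid b$, and with $\mathcal I_a:=\mathcal I\cap[P^+(Qa)^{1/\delta},\infty)$. Splitting $a$ into dyadic ranges, applying Lemma~\ref{lem:typeii} and summing over $p$ gives $O(X^{1-\eta+\delta}\log X)$. This proves \eqref{eq:smoothsum}.

Put $\Delta:=\gamma X^{\gamma-1}$. For fixed $\phi\in C_c^\infty(\R)$, Poisson summation gives
\[
 \Psi_\phi(m):=\sum_{n\in\Z}\phi\Big(\frac{n-m^\gamma}\Delta\Big)
 =\Delta\sum_{h\in\Z}\int_\R\phi(t)e\big(-h(m^\gamma+t\Delta)\big)\,dt.
\]
Since $H\Delta\gg X^\eta$, the terms with $|h|>H$ total $O_\phi(X^{-1})$. Hence \eqref{eq:smoothsum} implies that
\begin{align}\label{eq:Psi}
 \sum_{m\in\mathcal I}F(m)\Psi_\phi(m)=\Delta\Big(\int_\R\phi\Big)\sum_{m\in\mathcal I}F(m)+O_\phi(X^{\gamma-\eta/3}).
\end{align}

Fix $0<\varepsilon<1/4$, and choose $\phi_\pm\in C_c^\infty(\R)$ with
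\[
 0\leq\phi_-\leq1_{[0,1-\varepsilon)},\qquad\phi_+\geq1_{[0,1]},\qquad\Big|\int_\R\phi_\pm-1\Big|\leq2\varepsilon.
\]
We have $m\in\mathcal P_c$ exactly when $0\leq n-m^\gamma<(m+1)^\gamma-m^\gamma$ for some integer $n$. If $X$ is large and $m\in\mathcal I\subseteq(X,(1+\varepsilon)X]$, then $(m+1)^\gamma-m^\gamma$ lies between $(1-\varepsilon)\Delta$ and $\Delta$. Thus $\Psi_{\phi_-}\leq1_{\mathcal P_c}\leq\Psi_{\phi_+}$ on $\mathcal I$, and
\[
 \Big|\sum_{m\in\mathcal I}F(m)\big(1_{\mathcal P_c}(m)-\Psi_{\phi_+}(m)\big)\Big|
 \leq\sum_{m\in\mathcal I}|F(m)|\big(\Psi_{\phi_+}(m)-\Psi_{\phi_-}(m)\big).
\]
The right-hand side is estimated by \eqref{eq:Psi} with $f=1$. It follows that
\[
 \sum_{m\in\mathcal I\cap\mathcal P_c}F(m)=\sum_{m\in\mathcal I}\big(F(m)+O(\varepsilon)\big)\gamma m^{\gamma-1}+O_\varepsilon(X^{\gamma-\eta/3}).
\]
Summing over such intervals up to $Qx$, and letting $x\to\infty$ and then $\varepsilon\to0$, we obtain
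\[
 \sum_{\substack{n\leq x\\Qn\in\mathcal P_c\cap\mathcal S_\delta}}f(n)
 =\gamma Q^{\gamma-1}\sum_{\substack{n\leq x\\Qn\in\mathcal S_\delta}}f(n)n^{\gamma-1}+o(x^\gamma)
\]
uniformly in $f$. Finally, for large $X$ and $X<n\leq2X$, the conditions $Qn\in\mathcal S_\delta$ and $n\in\mathcal S_\delta$ agree unless $n$ has a prime factor in $(X^\delta,(2QX)^\delta]$. By Mertens' theorem, there are $o(X)$ such $n$. Exchanging the two conditions therefore costs $o(x^\gamma)$.
\end{proof}

\section{Limitations and future directions}\label{sec:limits}

The main open question is whether $\mathcal P_c$ is multiplicatively recurrent for every $c>1$. Theorem~\ref{thm:metric} does not decide this for any prescribed exponent. A positive answer would imply, for each $c$, that some $\lfloor n^c\rfloor$ with $n\geq2$ has an even number of prime factors, counted with multiplicity. We do not know how to prove even this for all large irrational $c$.

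The measures in Proposition~\ref{prop:tests} are supported on integers whose prime factors are bounded by a power of their logarithm. For this reason, Corollary~\ref{cor:khin} gives the full exponent of convergence, but not positive relative density. We obtain the latter only for $c<17/14$. That endpoint comes from the third term of \eqref{eq:final}. We used no cancellation in the variable $l$ there, and there is no reason to think that it is the limit of the bilinear method.

Finally, the proof of Proposition~\ref{prop:tests} uses only that the weights $\Lambda_c$ are non-negative and have polynomially many restrictions to $[1,X]$. The same argument thus proves almost sure multiplicative recurrence for the support of any random weight with these two properties and a power-saving variance bound as in Lemma~\ref{lem:variance}.

\end{document}
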